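\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\title[A short proof of the effective diameter bound]{A short proof of the effective diameter bound for adelic homogeneous spaces}
\author{Claude}
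\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mohammadi, Salehi Golsefidy and Thilmany proved that every point of an adelic homogeneous space has a lift of polynomially bounded size. We give a short proof of their theorem in full generality. Like theirs, it uses property $(\tau)$. It does not use Prasad's volume formula, Bruhat--Tits models, Sobolev norms or an effective Levi decomposition. It also gives a smaller auxiliary prime, a bounded archimedean component and explicit exponents.
\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$. Implied constants depend only on $N$ unless we say otherwise. We use the definitions of \cite{MST}.

A \emph{datum} $(\bG,\iota)$ consists of a connected, simply connected linear algebraic $\Q$-group $\bG$ whose solvable radical is unipotent, and a $\Q$-homomorphism $\iota\colon\bG\to\SL_N$ with central kernel. Let $\|\cdot\|_v$ be the maximum norm at the place $v$, and write $\|\cdot\|=\|\cdot\|_\infty$. For $a\in\SL_N(\Q_v)$, let $|a|$ be the larger of the operator norms of $a$ and $a^{-1}$. For $a\in\SL_N(\A)$ put
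\[
\hgt(a)=\max_{0\ne w\in\Q^N}\ \prod_v\|a_vw\|_v^{-1}.
\]
Let $Y$ be the image of $\bG(\A)$ in $\SL_N(\A)/\SL_N(\Q)$. Let $\mu$ be its invariant probability measure, and $m$ the Haar measure on $\iota(\bG(\A))$ that projects to $\mu$. Fix a relatively compact open neighbourhood $\Omega_\infty$ of $1$ in $\SL_N(\R)$, and put $\Omega=\Omega_\infty\times\prod_q\SL_N(\Z_q)$. Let $\hgt(\bG)\ge1$ be the norm of the wedge product of a $\Z$-basis of $\Lie(\iota(\bG))\cap\fsl_N(\Z)$. Finally, put
\[
\vol(Y)=m\bigl(\iota(\bG(\A))\cap\Omega\bigr)^{-1},\qquad \hgt(Y)=\max\{\hgt(\bG),\vol(Y)\}.
\]

\begin{theorem}[{Mohammadi--Salehi Golsefidy--Thilmany \cite[Theorem 1.5]{MST}}]\label{thm:A}
There is $\kappa=\kappa(N)>0$ such that for every datum there is a prime $p\ll(\log\hgt(Y))^2$ with the following property. For each $g\in\bG(\A)$ there is $\gamma\in\bG(\Q)$ such that $\iota(g\gamma)_q\in\SL_N(\Z_q)$ for all primes $q\neq p$, and
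\[
|\iota(g\gamma)_\infty|\ll(\log\hgt(Y))^\kappa,\qquad |\iota(g\gamma)_p|\ll\hgt(\iota(g))^\kappa\hgt(Y)^\kappa .
\]
\end{theorem}

As usual, $\log\hgt(Y)$ is read as $\log(2\hgt(Y))$, so that it stays away from zero. We prove the following stronger statement.

\begin{theorem}\label{thm:B}
For every datum there is a positive integer $D\ll\hgt(\bG)^2$ with the following property. For each prime $p\nmid D$ and each $g\in\bG(\A)$ there is $\gamma\in\bG(\Q)$ such that $\iota(g\gamma)_q\in\SL_N(\Z_q)$ for all primes $q\neq p$, and
\[
|\iota(g\gamma)_\infty|\ll1,\qquad
|\iota(g\gamma)_p|\ll p^{2N^3}\hgt(\bG)^{2N^4}\vol(Y)^{10N}\hgt(\iota(g))^{10N^4}.
\]
\end{theorem}

By Chebyshev's estimate $\sum_{q\le x}\log q\gg x$, the least prime $p\nmid D$ satisfies $p\ll\log(2\hgt(\bG))$. In particular $p\ll\hgt(Y)$. So Theorem~\ref{thm:B} implies Theorem~\ref{thm:A}, with $\kappa=10N^4$.

\subsection*{The previous proof}
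The only earlier proof of Theorem~\ref{thm:A} that we know is the original one. It has three parts.

First, a prime $p$ and an undistorted copy of $\SL_2$ at $p$ are taken from \cite[\S\S5--6]{EMMV}. Their construction rests on Prasad's volume formula \cite{Pr} and on Bruhat--Tits theory. (The recent related paper \cite{ELMW} also uses the volume formula.) Second, the semisimple case is proved by mixing, using property $(\tau)$, adelic Sobolev norms and a bound for the injectivity radius. Third, a Levi subgroup of polynomially bounded height is constructed \cite[\S3]{MST}. Heights of points and volumes of orbits are then compared between $\bG$, this subgroup and the radical \cite[\S4]{MST}, using \cite[Appendix B]{EMMV}.

\subsection*{What is new}
We keep the idea of bounding a diameter by a spectral gap, which goes back at least to \cite{BS}; see also \cite{LM}. We also keep the idea, from \cite{EMMV,MST}, of acting by an $\SL_2$ at a small prime. The rest is replaced by three observations.

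\begin{enumerate}
\item One can work in the \emph{quotient} of $\bG$ by its radical instead of in a Levi \emph{subgroup}. Projection can only increase the measure of a set, so no heights or volumes need to be compared. Only two nilpotent elements have to be lifted back with control on their size.
\item Every large prime that does not divide a certain Gram determinant of the Killing form is good enough. The same Gram matrix gives a small basis of the radical. (The Killing form is used to measure complexity in \cite[\S17]{EMV}.)
\item The sets to be mixed are invariant under $\SL_2(\Z_p)$. So we can use their indicator functions, with no smoothing.
\end{enumerate}

No result of \cite{MST} or \cite{EMMV} is used below.

\section{Quoted results}

Besides textbook facts, such as the theorems of Minkowski and Chebotarev, we use the following four results. None of them involves heights or volumes of orbits.

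\smallskip\noindent
\textbf{(Q1) Property $(\tau)$.}
Let $\bH$ be a simply connected, $\Q$-almost simple group. Let $L^2_0$ be the space of functions of mean zero in $L^2(\bH(\A)/\bH(\Q))$. Call a vector \emph{smooth} if it is fixed by an open subgroup of $\bH(\A_f)$ and is finite under a fixed maximal compact subgroup of $\bH(\R)$. \emph{If $\lambda$ is a nontrivial cocharacter of $\bH$ defined over $\Q_p$, and $\varphi,\psi\in L^2_0$ are smooth, then}
\[
\langle\lambda(s)\varphi,\psi\rangle=O\bigl(|s|_p^{-1/5}\bigr)\qquad(s\in\Q_p,\ |s|_p\ge1).
\]
Here the constant may depend on $\bH,p,\lambda,\varphi$ and $\psi$.

This is a special case of \cite[Theorem 1.11]{GMO}, which builds on Clozel's theorem \cite{Cl} and is also an input to \cite{MST}. To match the notation, write $\bH=\mathrm{Res}_{F/\Q}\bH'$ with $\bH'$ absolutely almost simple. That theorem bounds the coefficient by a multiple of a function $\tilde\xi$, and $\tilde\xi\le\xi^{1/2}\ll_{\bH,\varepsilon}\prod_v\eta_v^{-1/4+\varepsilon}$ by \cite[\S3]{GMO}. Here $\eta_v\ge1$. On the positive Weyl chamber, $\eta_v$ is the absolute value of a character in which every simple root has a positive integer coefficient. After conjugation $\lambda$ is dominant, and then $\eta_v(\lambda(s))\ge|s|_p$ for some place $v\mid p$ of $F$.

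\smallskip\noindent
\textbf{(Q2) Cowling--Haagerup--Howe} \cite[Theorems 1 and 2]{CHH}.
Put $K=\SL_2(\Z_p)$ and $a_k=\mathrm{diag}(p^{-k},p^k)$. \emph{Let $\rho$ be a unitary representation of $\SL_2(\Q_p)$ whose matrix coefficients, for vectors in a dense subspace, lie in $L^{2+\varepsilon}$ for all $\varepsilon>0$. Then for all $K$-fixed vectors $\varphi,\psi$ and all $k\ge0$,}
\[
|\langle\rho(a_k)\varphi,\psi\rangle|\le(2k+1)p^{-k}\,\|\varphi\|\,\|\psi\|.
\]
We have used the value $p^{-k}\bigl(1+2k\frac{p-1}{p+1}\bigr)$ of the Harish-Chandra function at $a_k$.

\smallskip\noindent
\textbf{(Q3) Lang--Weil and Hensel.}
\emph{Let $\mathcal S'\to\mathcal S$ be a morphism of schemes of finite type over $\Z$. Suppose that over $\Q$ it is smooth and surjective, with geometrically irreducible fibres. Then $\mathcal S'(\Z_p)\to\mathcal S(\Z_p)$ is surjective for all large $p$.}

Indeed, the three properties hold over some $\Z[1/n]$ \cite[Theorem 3.2.1]{Po}. For large $p$, the fibre over each $\mathbb F_p$-point then has an $\mathbb F_p$-point \cite[Theorem 7.7.1]{Po}, and Hensel's lemma lifts it.

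\smallskip\noindent
\textbf{(Q4) Principal triples} \cite[\S5]{Ko}.
An $\fsl_2$-triple $(e,h,f)$ in a semisimple Lie algebra of characteristic zero is \emph{principal} if $e$ is a regular nilpotent element. Such a triple has nonzero projection to every simple factor. \emph{A split algebra contains a principal triple. Over an algebraically closed field, the connected adjoint group acts transitively on the principal triples.}

\section{Five lemmas}

Let $\bR$ be the radical of $\bG$, and let $\pi\colon\bG\to\bH=\bG/\bR$ be the projection. The group $\bH$ is semisimple and simply connected, so it is the direct product of its $\Q$-almost simple factors. Since $\pi$ splits over $\Q$, it is surjective on $\Q$-points, and open and surjective on $\A$-points. We need no bound on the splitting.

We may assume that $\bC=\ker\iota$ is finite. Indeed, its identity component lies in $\bR$, so the map $\bG\to\bG/\bC^\circ$ is surjective on $\Q$-points and on $\A$-points, and we may replace $\bG$ by $\bG/\bC^\circ$. Now $\bC\cap\bR$ is trivial, so $\bC$ embeds in the centre of $\bH$. As $\dim\bH\le N^2$, the order of $\bC$ is $O(1)$.

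Identify $\fg=\Lie(\bG)$ with its image in $\fsl_N(\Q)$. Put
\[
\fr=\Lie(\bR),\qquad \fh=\fg/\fr,\qquad \fg_\Z=\fg\cap\fsl_N(\Z),\qquad T=\hgt(\bG).
\]
Let $L$ be the image of $\fg_\Z$ in $\fh$. It is a lattice closed under the bracket, so the Killing form of $\fh$ is integral on $L$.

\begin{lemma}\label{lem:gram}
The discriminant $\Delta$ of the Killing form on $L$ satisfies $0<|\Delta|\ll T^2$. The space $\fr$ has a basis of integer matrices of norm $\ll T^2$.
\end{lemma}

\begin{proof}
The lattice $\fg_\Z$ has covolume $\ll T$ in its real span. By Minkowski's second theorem it contains a basis $x_1,\dots,x_n$ of $\fg$ with $\prod_i\|x_i\|\ll T$. Note that $\|x_i\|\ge1$. Order the basis so that $x_1,\dots,x_d$ project to a basis of $\fh$.

Let $B$ be the pullback to $\fg$ of the Killing form of $\fh$. The number $B(x,y)$ is the trace of $\ad x\,\ad y$ on a subquotient of $\fsl_N$. It is therefore a sum of $d$ eigenvalues of this operator on $\fsl_N$, and $|B(x,y)|\ll\|x\|\|y\|$. So the nonzero integer $\Delta'=\det(B(x_i,x_k))_{i,k\le d}$ satisfies $|\Delta'|\ll\prod_{k\le d}\|x_k\|^2\ll T^2$. It is a multiple of $\Delta$. (If $d=0$, both are $1$.)

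For $j>d$, Cramer's rule gives integers $c_{ij}$ such that $y_j=\Delta'x_j-\sum_{i\le d}c_{ij}x_i$ is $B$-orthogonal to $x_1,\dots,x_d$. It also shows that each term of $y_j$ has norm $\ll\|x_j\|\prod_{k\le d}\|x_k\|^2\ll T^2$. The $n-d$ vectors $y_j$ are independent and project to zero in $\fh$, so they form a basis of $\fr$.
\end{proof}

\begin{lemma}\label{lem:rad}
Let $p$ be any prime and let $r\in\bR(\A)$. There is $\gamma\in\bR(\Q)$ such that $\iota(r\gamma)_q\in\SL_N(\Z_q)$ for all primes $q\ne p$, and
\[
|\iota(r\gamma)_\infty|\ll1,\qquad|\iota(r\gamma)_p|\ll(pT^{2N})^{N^3}.
\]
\end{lemma}

\begin{proof}
Identify $\bR$ with $\iota(\bR)$. Each term of the lower central series of $\fr$ is spanned by iterated brackets of the basis in Lemma~\ref{lem:gram}, and brackets of length at least $N$ vanish. Among these brackets choose a basis $z_1,\dots,z_s$ of $\fr$ adapted to the series, so that each $\fr_i=\langle z_i,\dots,z_s\rangle$ is an ideal of $\fr$. Multiply each $z_i$ by $N!$. Then $\|z_i\|\ll T^{2N}$, and the entries of $\exp(tz_i)$ are polynomials in $\Z[t]$ of degree less than $N$.

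Choose a power $P\ge1$ of $p$ with $\max_i\|z_i\|\le P\ll pT^{2N}$. Put $I=P^{-1}([0,1]\times\widehat\Z)$, so that $\A=I+\Q$. The group $\bR_i=\exp\fr_i$ is the semidirect product of the one-parameter group $\exp(tz_i)$ and the normal subgroup $\bR_{i+1}$. Hence $\bR_i(\A)=\exp(Iz_i)\,\bR_{i+1}(\A)\exp(\Q z_i)$, and by induction
\[
\bR(\A)=\exp(Iz_1)\cdots\exp(Iz_s)\,\bR(\Q).
\]
Every $a\in\exp(Iz_i)$ is integral at all $q\ne p$, and satisfies $|a_\infty|\ll1$ and $|a_p|\le P^N$. Since $s\le N^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:triple}
For each $d\ge1$ there is $p_0(d)$ with the following property. Let $p>p_0(d)$, and let $M$ be a Lie algebra over $\Z_p$, free of rank $d$, whose Killing form has unit discriminant. Then $M$ contains a principal triple of $M\otimes\Q_p$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the affine $\Z$-scheme of Lie brackets on $\Z^d$ whose Killing form has invertible determinant. The geometric $\GL_d$-orbits on $\mathcal V_\Q$ are the isomorphism classes of semisimple Lie algebras of dimension $d$. There are finitely many, and each contains a split rational bracket. All of them have dimension $d^2-d$, because all derivations are inner. The boundary of an orbit consists of orbits of smaller dimension, so every orbit is closed.

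Fix an orbit $S=\GL_d\cdot b$ with $b$ split over $\Q$, and a rational principal triple $x$ for $b$. Let $S'=\GL_d\cdot(b,x)$. The projection $S'\to S$ is an equivariant map of homogeneous spaces in characteristic zero, so it is smooth and surjective. Its fibre over $b$ is $\Aut(b)\cdot x$, which equals $\Aut(b)^\circ\cdot x$ by (Q4). So all its fibres are geometrically irreducible.

Let $\mathcal S$ be the closure of $S$ in $\mathcal V$. Let $\mathcal S'$ be a locally closed subscheme of affine $3d$-space over $\mathcal S$ with $\mathcal S'_\Q=S'$. By (Q3), the map $\mathcal S'(\Z_p)\to\mathcal S(\Z_p)$ is surjective for large $p$. Choose $p_0(d)$ to work for all the orbits $S$.

A basis of $M$ gives a point of $\mathcal V(\Z_p)$. Over $\Q_p$ this point lies in some $S$, so it belongs to $\mathcal S(\Z_p)$. A lift to $\mathcal S'(\Z_p)$ is a principal triple with coordinates in $\Z_p$.
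\end{proof}

Let $\sigma_\bG$ and $\sigma_\bH$ be the invariant probability measures on $\bG(\A)/\bG(\Q)$ and $\bH(\A)/\bH(\Q)$. By uniqueness, $\sigma_\bG$ maps to $\mu$ under $\iota$ and to $\sigma_\bH$ under $\pi$. Put
\[
U=\{u\in\bG(\A):\iota(u)\in\Omega\}.
\]

\begin{lemma}\label{lem:mass}
Let $g\in\bG(\A)$ and $\ell=\hgt(\iota(g))$. Then $\ell\ge1$ and $\sigma_\bG(Ug\bG(\Q))\gg\ell^{-N^3}\vol(Y)^{-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the bound in $Y$.} Put $a=\iota(g)$ and $x=a\SL_N(\Q)$. The lattice
\[
\Lambda=\{a_\infty w:\ w\in\Q^N,\ a_qw\in\Z_q^N\text{ for all primes }q\}\subset\R^N
\]
has covolume $1$, and its nonzero vectors have norm at least $1/\ell$. By Minkowski's theorems, $\ell\ge1$ and $\Lambda$ contains $N$ independent vectors of norm at most $\ell^{N-1}$.

Suppose that $b\in\Omega^{-1}\Omega$ fixes $x$, that is, $b\in a\SL_N(\Q)a^{-1}$. Then $b$ is determined by $b_\infty$, which preserves $\Lambda$ and has norm $O(1)$. So $b_\infty$ sends each of the $N$ vectors to a point of $\Lambda$ of norm $O(\ell^{N-1})$. There are $O(\ell^{N^2})$ such points, since they are $1/\ell$-separated. This leaves $O(\ell^{N^3})$ possibilities for $b$. Hence the orbit map $\iota(U)\to Y$ at $x$ has fibres of size $O(\ell^{N^3})$, and
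\begin{equation}\label{eq:Y}
\mu(\iota(U)x)\gg\ell^{-N^3}m(\iota(U))=\ell^{-N^3}\vol(Y)^{-1}.
\end{equation}

\emph{Step 2: the finite kernel} (compare \cite[\S5.9]{EMMV}). Let $\Gamma=\{y\in\bG(\A):\iota(y)\in\SL_N(\Q)\}$. For each $y\in\Gamma$ choose $\tilde y\in\bG(\overline\Q)$ with $\iota(\tilde y)=\iota(y)$. Since $\bC$ is central, conjugation by $\tilde y$ is defined over $\Q$ and agrees with conjugation by $y$. So $\Gamma$ normalizes $\bG(\Q)$. It therefore acts on $\bG(\A)/\bG(\Q)$ on the right, and by uniqueness this action preserves $\sigma_\bG$.

Let $E$ be the smallest Galois extension of $\Q$ over which all points of $\bC$ are defined. Its degree is $O(1)$. Under any embedding $\overline\Q\to\overline\Q_q$ we have $\tilde y\in y_q\bC(E)$, so $\tilde y$ is defined over $E\Q_q$. Thus every prime of $E$ splits completely in $E(\tilde y)$, and Chebotarev's theorem gives $\tilde y\in\bG(E)$. Consider the function
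\[
\mathrm{Gal}(E/\Q)\to\bC(E),\qquad s\mapsto\tilde y^{-1}s(\tilde y).
\]
There are only $O(1)$ such functions. If $y$ and $y'$ give the same one, then $\tilde y'\tilde y^{-1}\in\bG(\Q)$, and so $y'\in\bC(\A)\bG(\Q)y$. Hence $\Gamma$ is a union of $O(1)$ sets $\bC(\A)\bG(\Q)y_i$. Since $U\bC(\A)=U$, we obtain
\[
\mu(\iota(U)x)=\sigma_\bG(Ug\Gamma)\le\sum_i\sigma_\bG(Ug\bG(\Q)y_i)\ll\sigma_\bG(Ug\bG(\Q)).
\]
Together with \eqref{eq:Y}, this proves the lemma.
\end{proof}

Write $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, and recall that $K=\SL_2(\Z_p)$.

\begin{lemma}\label{lem:mix}
Let $p>9$. Let $\theta\colon\SL_2\to\bH$ be a $\Q_p$-homomorphism with nontrivial projection to every $\Q$-almost simple factor of $\bH$. Let $A,A'\subset\bH(\A)/\bH(\Q)$ be $\theta(K)$-invariant sets of measure at least $\delta>0$. Then $\theta(u_t)A$ meets $A'$ whenever $|t|_p>\delta^{-10}$.
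\end{lemma}

\begin{proof}
Let $\rho$ be the representation of $\SL_2(\Q_p)$ on $L^2_0(\bH(\A)/\bH(\Q))$ given by $\theta$. Consider the tensors $\bigotimes_i\varphi_i$, taken over the factors of $\bH$, in which each $\varphi_i$ is either $1$ or smooth of mean zero, and not all $\varphi_i$ are $1$. They span a dense invariant subspace, in which every vector has a finite $K$-orbit. By (Q1), each matrix coefficient of this subspace is $O(p^{-k/5})$ on $Ka_kK$, with a constant that may depend on everything except $k$. These double cosets, for $k\ge0$, cover $\SL_2(\Q_p)$ and have Haar measure $O(p^{2k})$. So $\rho^{\otimes5}$ satisfies the hypothesis of (Q2).

Let $|t|_p=p^k>\delta^{-10}\ge1$. Then $u_t\in Ka_kK$ and $2k+1\le3^k\le p^{k/2}$. Apply (Q2) to $\varphi^{\otimes5}$ and $\psi^{\otimes5}$, where $\varphi=1_A-\sigma_\bH(A)$ and $\psi=1_{A'}-\sigma_\bH(A')$. Taking fifth roots gives
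\[
\bigl|\sigma_\bH(\theta(u_t)A\cap A')-\sigma_\bH(A)\sigma_\bH(A')\bigr|\le|t|_p^{-1/10}\sqrt{\sigma_\bH(A)\sigma_\bH(A')}<\sigma_\bH(A)\sigma_\bH(A').
\]
So the intersection has positive measure.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

Choose an integer $n_0\ge\max\{N,9\}$, depending only on $N$, with $n_0\ge p_0(d)$ for all $d\le N^2$. Put $D=n_0!\,|\Delta|$. Then $D\ll T^2$ by Lemma~\ref{lem:gram}. Let $p\nmid D$, let $g\in\bG(\A)$, and put $\ell=\hgt(\iota(g))$.

\smallskip\noindent
\emph{The acting group.}
By Lemma~\ref{lem:triple}, $L\otimes\Z_p$ contains a principal triple $(e,h,f)$. (If $\fh=0$, take the zero triple.) The triple integrates to a $\Q_p$-homomorphism $\theta\colon\SL_2\to\bH$ with nontrivial projection to every factor.

By the definition of $L$, the elements $e$ and $f$ have lifts $\tilde e,\tilde f\in\fg_\Z\otimes\Z_p$. These lifts are nilpotent, because their semisimple parts lie in $\fr\otimes\Q_p$ and therefore vanish. So they define one-parameter subgroups $\exp(t\tilde e)$ and $\exp(t\tilde f)$ of $\bG(\Q_p)$. Their images under $\iota$ are given by the exponential series, which stops before degree $N$. Since $p>N$,
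\begin{equation}\label{eq:exp}
|\iota(\exp(t\tilde e))|,\ |\iota(\exp(t\tilde f))|\ \le\ \max\{1,|t|_p\}^N .
\end{equation}
In particular, for $t\in\Z_p$, left multiplication by $\exp(t\tilde e)$ or $\exp(t\tilde f)$ preserves $U$. The images of these elements under $\pi$ generate $\theta(K)$, because $K$ is generated by elementary matrices. Hence $\theta(K)\pi(U)=\pi(U)$.

\smallskip\noindent
\emph{Mixing in the quotient.}
Let $A$ and $A'$ be the images of $U$ and $Ug$ in $\bH(\A)/\bH(\Q)$. They are open and $\theta(K)$-invariant. Their preimages in $\bG(\A)/\bG(\Q)$ contain $U\bG(\Q)$ and $Ug\bG(\Q)$. Since $\hgt(1)=1\le\ell$, Lemma~\ref{lem:mass} shows that both have measure at least
\[
\delta=c\,\ell^{-N^3}\vol(Y)^{-1},
\]
where $c=c(N)>0$. Choose $t\in\Q_p$ with $\delta^{-10}<|t|_p\le p\,\delta^{-10}$. By Lemma~\ref{lem:mix}, $\theta(u_t)A$ meets $A'$. We have $\theta(u_t)=\pi(\exp(t\tilde e))$ and $\bH(\Q)=\pi(\bG(\Q))$. So there are $\omega_1,\omega_2\in U$, $\gamma_0\in\bG(\Q)$ and $r\in\bR(\A)$ with
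\[
\omega_2\,g\,\gamma_0=\exp(t\tilde e)\,\omega_1\,r .
\]

\smallskip\noindent
\emph{The radical.}
Let $\gamma_1\in\bR(\Q)$ be given by Lemma~\ref{lem:rad} for $r$, and put $\gamma=\gamma_0\gamma_1$. Then
\[
g\gamma=\omega_2^{-1}\cdot\exp(t\tilde e)\cdot\omega_1\cdot(r\gamma_1).
\]
Under $\iota$, each of the four factors is integral at every prime $q\ne p$ and has size $O(1)$ at $\infty$. At $p$, the factors $\omega_1$ and $\omega_2^{-1}$ are integral. So \eqref{eq:exp} and Lemma~\ref{lem:rad} give
\[
|\iota(g\gamma)_p|\ll(p\,\delta^{-10})^N(pT^{2N})^{N^3}\ll p^{2N^3}\,T^{2N^4}\vol(Y)^{10N}\ell^{10N^4}.
\]
This proves Theorem~\ref{thm:B}, and with it Theorem~\ref{thm:A}. \qed

\end{document}
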